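# Global regularity for incompressible viscoelastic flows with large strain and large energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global regularity and decay for the incompressible Hookean viscoelastic system on $\mathbb R^n$, $n=2,3$, for data of any size $K$ in $B^{n/2-1}_{2,1}\times B^{n/2}_{2,1}$ that are small, depending on $K$, only in $B^{-1}_{\infty,\infty}\times B^0_{\infty,\infty}$. The energy and the pointwise strain may both be arbitrarily large. A more general form of the result contains the global existence theorem of Wang, Xin, Yang and Yuan.

## 1. Introduction

We study
$$
u_t+u\cdot\nabla u-\mu\Delta u+\nabla P=\operatorname{div}(FF^\top),\qquad F_t+u\cdot\nabla F=\nabla u\,F,\qquad \operatorname{div}u=0 \tag{1.1}
$$
on $\mathbb R^n$, $n=2,3$, with $\mu>0$. Here $(\nabla u)_{ik}=\partial_ku_i$, and the divergence acts on rows. Put $E=F-I$ and $V_0=(u_0,E_0)$. The data are *admissible* if $V_0\in H^m$ for an integer $m\ge2$ and
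$$
\operatorname{div}u_0=0,\qquad \det F_0=1,\qquad F_0^{lk}\partial_lF_0^{ij}=F_0^{lj}\partial_lF_0^{ik}. \tag{1.2}
$$
Such data generate a unique local classical solution. Whether it is always global is open.

### Previous results

- Global existence for data small in Sobolev spaces is due to Lin–Liu–Zhang [1], Lei–Zhou [2], Chen–Zhang [3] and Lei–Liu–Zhou [4].
- Qian [5] and Zhang–Fang [6] treated critical spaces. In [6] the high frequencies of $V_0$ are small in $\dot B^{n/p-1}_{p,1}\times\dot B^{n/p}_{p,1}$, and an $L^2$-based Besov norm is small too. Guo [7] recently proved local well-posedness for $2n\le p<\infty$.
- Hu–Lin [8] constructed 2D weak solutions with small energy, $\|E_0\|_\infty$ small, and $u_0$ bounded in some $L^p$, $p>2$.
- Wang–Xin–Yang–Yuan [9, Theorem 1.2] proved global regularity when
$$
\|u_0\|_{\dot H^\eta}\le M,\qquad \|u_0\|_{L^2}+\|E_0\|_{L^2\cap\dot B^{n/p}_{p,1}}\le\delta(M). \tag{1.3}
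$$
They take $0<\eta\le1$, $2<p<\infty$ in 2D, and $8/15<\eta\le1$, $3<p\le6$ in 3D.

All these global results keep $F$ uniformly close to $I$. Lei [10] allows large rotations in 2D, but requires the strain $(F_0F_0^\top)^{1/2}-I$ to be small in $H^2$. There are also results in other regimes: smallness in weighted spaces uniformly in $\mu$ [11, 12], a large elasticity coefficient [13], and special classes of large data [14, 15].

### Results

Using inhomogeneous Besov spaces, set
$$
\|(v,E)\|_{\mathcal B_{p,r}}=\|v\|_{B^{n/p-1}_{p,r}}+\|E\|_{B^{n/p}_{p,r}},\qquad
\|(v,E)\|_{\mathcal X}=\int\big(\langle\xi\rangle^{-1}|\hat v|+|\hat E|\big)\,d\xi .
$$
These norms are scale-critical at high frequencies. The spaces $\mathcal B_{p,r}$ increase with $p$ and $r$, and $\mathcal B_{2,1}\subset\mathcal X\subset\mathcal B_{\infty,1}$.

**Theorem 1.** Let $2\le p<\infty$ and $K\ge1$. There are $\delta,C>0$, depending only on $n,\mu,p,K$, with the following property. Suppose the data are admissible and

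1. $\|V_0\|_{L^2}\le K$;
2. $V_0=V^a+V^b$ with $\|V^a\|_{\mathcal X}\le K$ and $\|V^b\|_{\mathcal B_{\infty,1}}\le\delta$;
3. $\|V_0\|_{\mathcal B_{p,2}}\le\delta$.

Then the classical solution is global, and
$$
\sup_{t\ge0}\Big(\|F(t)\|_\infty+\int_t^{t+1}\|\nabla u\|_\infty\Big)\le C,\qquad
\lim_{t\to\infty}\big(\|F(t)-I\|_\infty+\|u(t)\|_{W^{1,\infty}}\big)=0 .
$$

The pieces $V^a,V^b$ need not satisfy (1.2).

**Corollary 2.** For every $K\ge 1$ and $2\le p<\infty$ there is $\delta>0$ such that these conclusions hold for admissible data satisfying either

(a) $\|V_0\|_{\mathcal B_{2,1}}\le K$ and $\|u_0\|_{B^{-1}_{\infty,\infty}}+\|E_0\|_{B^0_{\infty,\infty}}\le\delta$; or

(b) $\|u_0\|_{B^{n/2-1}_{2,1}}+\|E_0\|_{L^2}\le K$ and $\|u_0\|_{B^{-1}_{\infty,\infty}}+\|E_0\|_{\dot B^{n/p}_{p,1}}\le\delta$.

For every $\eta>n/2-1$, interpolation shows that (1.3) makes $\|u_0\|_{B^{n/2-1}_{2,1}}$ small. So (b) contains the global existence theorem of [9]. It removes the smallness of the energy, and it lowers the $\dot H^\eta$ bound to the critical index $n/2-1$. At that index the solution need not stay near equilibrium:

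**Proposition 3.** For every $\kappa>0$ there are two sequences of admissible data in $C_c^\infty$, bounded in $\mathcal B_{2,1}$ and tending to zero in $H^{n/2-1}\times H^{n/2}$, whose solutions are global and satisfy, respectively:

(a) $F_0$ has the singular value $e^\kappa$ near the origin;

(b) $F_0=I$, but $\sup_t\|F(t)\|_\infty\ge e^{\kappa-2}$.

To my knowledge, Theorem 1 is the first global regularity theorem for (1.1)–(1.2) that assumes only bounds on norms and allows arbitrarily large strain.

Hu and Lin [8, Remark 1.2] suggested that their theorem might hold for velocities that are merely small in $L^2(\mathbb R^2)$. Proposition 3(b) shows that its smallness conclusion for $\|F-I\|_\infty$ fails there for classical solutions. Theorem 1 still gives global regularity, under an additional critical bound $K$. I do not prove that $\delta$ can be taken independent of $K$.

### Method

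At each small scale, $F$ is close to a constant matrix, which may be large. In coordinates moving with that matrix, the fluctuation is damped by a *scalar positive* Fourier multiplier. Its propagator has symbol at most $1$, however large the strain is. Multiplying the contributions of all scales gives a bound on $F$ independent of the bound assumed in the bootstrap.

I borrow the effective viscous flux [16, 8, 9], the gradient structure of $F^{-1}$ [1, 3], and frequency envelopes [17]. The moving coordinates are in the spirit of short-wave stability theory [18]. Lemma 4(b) is a form of Bony's paralinearization, and the cross terms in Section 6 are of Matsumura–Nishida and Kawashima type.

## 2. Preliminaries

Replacing $(u,F)$ by $(u,F)(\mu t,\mu x)$, we assume $\mu=1$.

### Local theory

We use the following facts from [1, 4]; see also [9]. There is a unique maximal solution on $[0,T^*)$, with
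$$
(u,E)\in L^\infty_{\rm loc}H^m,\qquad u\in L^2_{\rm loc}H^{m+1},\qquad \partial_t(u,E)\in L^\infty_{\rm loc}L^2 .
$$
It continues as long as its $H^m$ norm stays bounded. The constraints (1.2) persist, $\operatorname{div}F^\top=0$, and
$$
\|(u,E)(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\le\|V_0\|_2^2 . \tag{2.1}
$$
The usual product and commutator estimates give
$$
\tfrac{d}{dt}\|(u,E)\|_{H^m}^2\le C\big(1+\|\nabla u\|_\infty+\|F\|_\infty^2\big)\|(u,E)\|_{H^m}^2 . \tag{2.2}
$$

Let $X(t,y)$ be the measure-preserving flow of $u$. Put
$$
G=F^{-1},\qquad H=I-G,\qquad \tau=FF^\top-I .
$$
Since $\det F=1$, the matrices $F$ and $G$ are polynomials in each other's entries. The last condition in (1.2) says that $G_0=\nabla\phi_0$ for some $\phi_0$. With $\phi=\phi_0\circ X^{-1}$, we have
$$
G=\nabla\phi,\qquad \phi_t+Gu=0,\qquad G_t+u\cdot\nabla G+G\nabla u=0 . \tag{2.3}
$$

### Dyadic notation

By embedding we may assume $p\ge4$. Set $s=n/p\in(0,1)$ and $\gamma=\frac13\min(s,1-s)$.

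Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Set $S_j=\chi(2^{-j}D)$, $\Delta_0=S_0$, and $\Delta_j=S_j-S_{j-1}=\varphi(2^{-j}D)$ for $j\ge1$. Thus $0\le\varphi\le1$, and $\varphi$ is supported in $\frac12\le|\xi|\le2$.

We freely use Bernstein's inequalities and the bound $\|e^{t\Delta}\Delta_jf\|_r\le Ce^{-c4^jt}\|\Delta_jf\|_r$ for $j\ge1$, $1\le r\le\infty$ [19, Chapter 2]. Write
$$
[f]_j=2^{js}\|\Delta_jf\|_p,\qquad [f]_j^*=\sum_{k\ge0}2^{-3\gamma|j-k|}[f]_k,\qquad \|f\|_{(j)}=2^{js}\|f\|_p+\|f\|_\infty ,
$$
$$
o_jf(x)=\Big(\int|f(x+2^{-j}z)-S_jf(x)|^2\langle z\rangle^{-n-3}dz\Big)^{1/2}.
$$
Note that $\|\Delta_jf\|_\infty\le C[f]_j$.

**Lemma 4.**

(a) $\|o_jf\|_{(j)}\le C[f]_j^*$.

(b) Let $\Phi$ be a polynomial with $\Phi(0)=0$. With constants depending on $\Phi$ and $\|f\|_\infty$,
$$
|\Delta_j\Phi(f)|\le C\big(|\Delta_jf|+(o_jf)^2\big)\quad(j\ge1),\qquad [\Phi(f)]_j\le C[f]_j^*\quad(j\ge0).
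$$

(c) $2^j|u(x+2^{-j}z)-u(x)-2^{-j}\nabla S_ju(x)z|\le C\langle z\rangle^2[\nabla u]_j^*$.

*Proof.* (a) Write
$$
f(x+2^{-j}z)-S_jf(x)=\sum_{k>j}\Delta_kf(x+2^{-j}z)+\sum_{k\le j}\big(\Delta_kf(x+2^{-j}z)-\Delta_kf(x)\big).
$$
A term with $k>j$ contributes at most $C2^{(j-k)s}[f]_k$. This follows from Minkowski's inequality for the $L^p_x$ norm, and from Hölder's inequality in $z$ for the $L^\infty_x$ norm. By the mean value theorem, a term with $k\le j$ contributes at most $C2^{(k-j)(1-s)}[f]_k$.

(b) Taylor expand $\Phi$ at $S_jf(x)$ inside the convolution defining $\Delta_j\Phi(f)(x)$, whose kernel has mean zero. This gives the first bound. The second follows from (a) and $o_jf\le C\|f\|_\infty$. For $j=0$, use $\|\Phi(f)\|_p\le C\|f\|_p\le C[f]_0^*$.

(c) A block with $k>j$ contributes at most $C2^{j-k}[\nabla u]_k$. By Taylor's formula, a block with $k\le j$ contributes at most $C|z|^22^{k-j}[\nabla u]_k$. ∎

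### The bootstrap

Fix $T<T^*$. For a function $h$ of time, let $|h|_{\rm ul}$ be the supremum of $\int_{\mathcal I}|h|$ over intervals $\mathcal I\subset[0,T]$ of length at most $1$. Then $\int_0^te^{-c(t-t')}|h(t')|\,dt'\le C_c|h|_{\rm ul}$. Define
$$
\alpha_j=\sup_{t\le T}\big([H]_j+2^{-j}[u]_j\big)+2^j\big|[u]_j\big|_{\rm ul},\qquad a_j=\sum_k2^{-\gamma|j-k|}\alpha_k,\qquad A=A(T)=\|a\|_{\ell^2}.
$$
In Sections 3–6 we assume
$$
\sup_{t\le T}\|G\|_\infty\le\Lambda,\qquad \big|\|\nabla u\|_\infty\big|_{\rm ul}\le N,\qquad A\le\varepsilon, \tag{B}
$$
and we improve each bound by a factor of $2$.

**Constants.** From now on $C_0$ depends only on $n,p,K$. The constants $C,c$ may also depend on $\Lambda$, but never on $N,\varepsilon,\delta,T$. The parameters are chosen in the order $\Lambda,N,\varepsilon,\delta$. We take $\Lambda,N\ge1$, $N\varepsilon$ small in terms of the constants $C$, and $\delta\le\varepsilon$.

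The hypotheses give $\|V_0\|_{\mathcal B_{\infty,1}}+\|F_0\|_\infty+\|G_0\|_\infty\le C_0$. Put
$$
d_j=\sum_k2^{-\gamma|j-k|}\big([E_0]_k+2^{-k}[u_0]_k\big),\qquad \rho_j=Na_j^2+2^{-2\gamma j}A .
$$
Then
$$
\|d\|_{\ell^2}\le C_0\delta,\qquad \sum_j\rho_j\le C\varepsilon . \tag{2.4}
$$
Each of $a,d,\rho$ changes by a factor of at most $2^{2\gamma}$ between consecutive indices. Convolution with $2^{-3\gamma|\cdot|}$ therefore enlarges it by at most a constant factor.

## 3. The effective viscous flux

Let $\mathbb P$ be the Leray projector and $\mathcal R=\nabla(-\Delta)^{-1}\mathbb P\operatorname{div}$. Define $W$ by
$$
\nabla u=\mathcal R\tau+\nabla e^{t\Delta}u_0+W . \tag{3.1}
$$

**Lemma 5.** For $j\ge0$,
$$
\big|[W]_j\big|_{\rm ul}\le C\rho_j,\qquad \alpha_j\le C\big(d_j+\rho_j+\sup_{t\le T}[H]_j^*\big).
$$

*Proof.* For $j=0$, use $\|\tau\|_p\le CA$, $A\le\rho_0$, and the $L^p$ boundedness of $\mathcal R$.

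For $j\ge1$, put $v_j=(-\Delta)^{-1}\mathbb P\operatorname{div}\Delta_j\tau$ and $w_j=\Delta_ju-v_j-e^{t\Delta}\Delta_ju_0$. Then $\Delta_jW=\nabla w_j$, and
$$
(\partial_t-\Delta)w_j=-\mathbb P\operatorname{div}\Delta_j(u\otimes u)-\partial_tv_j,\qquad w_j(0)=-v_j(0).
$$
Duhamel's formula gives
$$
\sup_t\|w_j\|_p+4^j\big|\|w_j\|_p\big|_{\rm ul}\le C\Big(\|v_j(0)\|_p+\big|\|\partial_tv_j\|_p\big|_{\rm ul}+2^j\big|\|\Delta_j(u\otimes u)\|_p\big|_{\rm ul}\Big). \tag{3.2}
$$

The identity $\tau_t=-\partial_l(u_l\tau)+\nabla u(\tau+I)+(\tau+I)\nabla u^\top$ gives $\|\partial_tv_j\|_p\le C\|u\|_{W^{1,p}}$. Hence the first two terms on the right of (3.2) are at most $CA$.

For the third, write $u\otimes u=\sum_k(\Delta_ku\otimes S_ku+S_{k-1}u\otimes\Delta_ku)$, with $S_{-1}=0$. Since $\|S_ku\|_\infty\le C2^ka_k$,
$$
\big|[u\otimes u]_j\big|_{\rm ul}\le C\sum_{k\ge j-3}2^{(j-k)s}a_k^2\le Ca_j^2 .
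$$
So $2^{j(s-1)}$ times the left side of (3.2) is at most $C\rho_j$. This proves the first claim. The second follows on adding the heat estimate for $e^{t\Delta}\Delta_ju_0$ and the bound $2^{j(s+1)}\|v_j\|_p\le C[\tau]_j\le C[H]_j^*$. ∎

## 4. Damping in a moving frame

Fix $j\ge1$ and a trajectory $x(t)=X(t,y)$. Set
$$
\Gamma=\Gamma_j(t)=S_jG(t,x(t)),\qquad B=B_j(t)=\Gamma^{-1}.
$$
By Lemma 4(a), $o_jG=o_jH\le C\varepsilon$. Therefore
$$
\Gamma_j(t)\ \text{lies within } C\varepsilon \text{ of some value of } G(t,\cdot). \tag{4.1}
$$
Since $\det G=1$, the matrix $\Gamma$ is invertible and $|\Gamma|+|B|\le C$. Define
$$
f^\sharp(t,z)=f\big(t,x(t)+2^{-j}B(t)z\big),\qquad Z=G^\sharp B-I=(G^\sharp-\Gamma)B .
$$
Then $|Z|\le C$, and a change of variables gives
$$
\int|Z|^2\langle z\rangle^{-n-3}dz\le C\,o_jG(t,x(t))^2 . \tag{4.2}
$$

### Transport

By (2.3), $\nabla_z(2^j\phi^\sharp)=I+Z$ and $\partial_t(2^j\phi^\sharp)=-(I+Z)b$, where
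$$
b=2^j\Gamma\big(u^\sharp(t,z)-u^\sharp(t,0)\big)+\dot\Gamma Bz .
$$
Here we used $\Gamma\dot B=-\dot\Gamma B$. Thus $Z$ is a gradient, and it satisfies the exact equation
$$
Z_t=-\Gamma(\nabla u)^\sharp B-\dot\Gamma B-\nabla_z(Zb). \tag{4.3}
$$

To bound $b$, let $k_j$ be the kernel of $S_j$. By (2.3) and $\operatorname{div}u=0$, at $x=x(t)$ we have
$$
\dot\Gamma+\Gamma\nabla S_ju(x)=\int\nabla k_j(h)\cdot\big(u(x)-u(x-h)\big)\,\big(G(x-h)-\Gamma\big)\,dh-S_j\big((G-\Gamma)\nabla u\big)(x).
$$
The right side is at most $C\|\nabla u\|_\infty\,o_jG(x)$. Lemma 4 now gives
$$
|b(t,z)|\le C\langle z\rangle^2\big([\nabla u]_j^*+a_j\|\nabla u\|_\infty\big). \tag{4.4}
$$

### The stress

We have $F^\sharp=B(I+Z)^{-1}$ and $\det(I+Z)=\det B$. Moreover $(I+Z)^{-1}=\Gamma F^\sharp$ is bounded. Hence
$$
\tau^\sharp=BB^\top-I-B(Z+Z^\top)B^\top+q_1,\qquad \operatorname{tr}Z=\det B-1+q_2,
$$
where $q=(q_1,q_2)$ satisfies $|q|\le C|Z|^2$.

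Let $\zeta\ne0$ be the frequency dual to $z$, and put $\xi=\Gamma^\top\zeta$. In the variable $z$, the operator $\mathcal R$ has symbol
$$
\hat\tau\mapsto-|\xi|^{-2}(\Pi_\xi\hat\tau\xi)\otimes\xi,\qquad \Pi_\xi=I-|\xi|^{-2}\xi\otimes\xi .
$$
Since $Z$ is a gradient, $\hat Z=h\otimes\zeta$ for a vector $h(\zeta)$, and $h\cdot\zeta=\hat q_2$. We compute
$$
B(\hat Z+\hat Z^\top)B^\top\xi=|\zeta|^2Bh+(h\cdot\zeta)B\zeta,\qquad \Pi_\xi Bh=Bh-|\xi|^{-2}(h\cdot\zeta)\xi .
$$
Also $\Gamma(Bh\otimes\xi)B=h\otimes\zeta$. Therefore, away from $\zeta=0$,
$$
\Gamma(\mathcal R\tau)^\sharp B=\lambda(t,D)Z+\sigma(t,D)q,\qquad \lambda(t,\zeta)=\frac{|\zeta|^2}{|\Gamma(t)^\top\zeta|^2}\ge c .
$$
The symbols $\lambda,\sigma$ are homogeneous of degree zero. Each of their $\zeta$-derivatives is bounded on the unit sphere in terms of $\Lambda$.

Combining this with (3.1) and (4.3), we obtain, away from $\zeta=0$,
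$$
Z_t+\lambda(t,D)Z=-\Gamma\big(\nabla e^{t\Delta}u_0+W\big)^\sharp B-\sigma(t,D)q-\nabla_z(Zb). \tag{4.5}
$$

### The propagator

For $0\le t'\le t\le T$ and a function $f$ of $x$, set
$$
M_{t,t'}(\zeta)=\varphi(\Gamma(t)^\top\zeta)\exp\Big(-\int_{t'}^t\lambda(t'',\zeta)\,dt''\Big),\qquad
\mathcal M^j_{t,t'}f=\big[M_{t,t'}(D)f^\sharp(t',\cdot)\big](0).
$$
The symbol $M_{t,t'}$ is supported in $C^{-1}\le|\zeta|\le C$, and each of its derivatives is $O(e^{-c(t-t')})$. So the kernels of $M_{t,t'}(D)$, $M_{t,t'}(D)\nabla$ and $M_{t,t'}(D)\sigma(t',D)$ have mean zero and are bounded by $Ce^{-c(t-t')}\langle z\rangle^{-n-5}$. In particular,
$$
|\mathcal M^j_{t,t'}f|\le Ce^{-c(t-t')}\min\Big\{o_jf(x(t')),\ \sum_{|k-j|\le C}\|\Delta_kf\|_\infty\Big\}. \tag{4.6}
$$

**Lemma 6.** Put $\Theta_j(t,y)=\Delta_jG(t,x(t))\,B_j(t)$. Then $\Theta_j=L_j+R_j$, where
$$
L_j=-\Gamma_j(0)\,\mathcal M^j_{t,0}E_0-\int_0^t\Gamma_j(t')\,\mathcal M^j_{t,t'}\big(\nabla e^{t'\Delta}u_0\big)\,B_j(t')\,dt' . \tag{4.7}
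$$
With norms taken in $y$, we have $\|L_j(t)\|_{(j)}\le Cd_j$ and $\|R_j(t)\|_{(j)}\le C\rho_j$.

*Proof.* We have $\Theta_j=[M_{t,t}(D)Z(t)](0)$ and $\partial_{t'}M_{t,t'}=\lambda(t')M_{t,t'}$. Apply $M_{t,t'}(D)$ to (4.5) at time $t'$, evaluate at $z=0$, and integrate over $[0,t]$.

For the initial term, the identity $\Gamma F^\sharp=(I+Z)^{-1}$ gives
$$
Z(0)=I-\Gamma(0)-\Gamma(0)E_0^\sharp+O(|Z(0)|^2).
$$
The kernel bounds, (4.2) and (4.4) then yield (4.7), with
$$
|R_j|\le C\,o_jG_0(y)^2+C\int_0^te^{-c(t-t')}\Big\{o_jW+o_jG\,\big([\nabla u]_j^*+a_j+a_j\|\nabla u\|_\infty\big)\Big\}\big(t',X(t',y)\big)\,dt' .
$$
Since $X(t',\cdot)$ preserves measure, Lemmas 4(a) and 5 give $\|R_j\|_{(j)}\le C(\rho_j+Na_j^2)\le C\rho_j$. The bound for $L_j$ follows in the same way from (4.6) and $\big|[\nabla e^{t\Delta}u_0]_k\big|_{\rm ul}\le Cd_k$. ∎

Lemma 6 gives $\sup_t[H]_j\le C(d_j+\rho_j)$ for $j\ge1$, and this is trivial for $j=0$. By Lemma 5,
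$$
\alpha_j\le C\big(d_j+Na_j^2+2^{-2\gamma j}A\big),\qquad j\ge0. \tag{4.8}
$$

## 5. Pointwise bounds

### The velocity gradient

With the frames held fixed, (4.7) is linear in the data. Write it as $L_j[V_0]$. For any pair $V$, the second bound in (4.6) and the heat estimate give
$$
\sum_{j\ge1}\sup_t\|L_j[V]\|_\infty\le C\|V\|_{\mathcal B_{\infty,1}} . \tag{5.1}
$$
Together with Lemma 6, (2.4) and Lemma 4(b), this yields
$$
\sum_{j\ge0}\sup_t\big(\|\Delta_jH\|_\infty+\|\Delta_j\tau\|_\infty+\|\Delta_j\mathcal R\tau\|_\infty\big)\le C . \tag{5.2}
$$
The terms with $j=0$ are controlled through their $L^p$ norms.

We also have $\sum_j\big|\|\Delta_j\nabla e^{t\Delta}u_0\|_\infty\big|_{\rm ul}\le C_0$. Hence (3.1) and Lemma 5 give
$$
\sum_j\big|\|\Delta_j\nabla u\|_\infty\big|_{\rm ul}\le C, \tag{5.3}
$$
$$
\int_0^t\|\nabla u-\nabla e^{t'\Delta}u_0\|_\infty\,dt'\le C(t+\varepsilon)\qquad\text{for } t\le\min(1,T). \tag{5.4}
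$$
The constant in (5.3) does not depend on $N$. **Choose $N$ at least twice this constant.** This improves the second bound in (B).

### The deformation gradient

The next lemma is the key step.

**Lemma 7.** $\sup_{t\le T}\|G(t)\|_\infty\le C_0$, with $C_0$ independent of $\Lambda$.

*Proof.* **Step 1: the initial layer.** Choose $t_0\in(0,1]$, depending only on $n,p,K,\Lambda$, so that the right side of (5.4) is at most $1$ at $t=t_0$ for small $\varepsilon$. Then $\int_0^{\min(t_0,T)}\|\nabla u\|_\infty\le C_0$. The transport equations give $|F|+|G|\le C_0$ on this time interval. By (4.1),
$$
|\Gamma_j(t')|+|B_j(t')|\le C_0\qquad\text{for } t'\le\min(t_0,T). \tag{5.5}
$$

**Step 2: a bound independent of the strain.** For each trajectory and all $t'\le t$, we claim that
$$
\sum_{j\ge1}|\mathcal M^j_{t,t'}f|\le4(2\pi)^{-n}\|\hat f\|_{L^1}. \tag{5.6}
$$
Put $P_j=\Gamma_j(t)^\top B_j(t')^\top$. Because $\lambda\ge0$, Fourier inversion gives
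$$
|\mathcal M^j_{t,t'}f|\le(2\pi)^{-n}\int\varphi(2^{-j}P_j\xi)\,|\hat f(\xi)|\,d\xi .
$$
Since $\Gamma_{j+1}-\Gamma_j$ is a value of $\Delta_{j+1}G$, we have $|P_{j+1}-P_j|\le C\varepsilon$. Also $|P_j^{-1}|\le C$. For small $\varepsilon$ it follows that $|P_{j+1}\xi|\le\frac43|P_j\xi|$.

Thus $|2^{-j}P_j\xi|$ is multiplied by at most $2/3$ when $j$ increases by one. It lies in $[\frac12,2]$ for at most four values of $j$. This proves (5.6).

**Step 3: summing over scales.** Write $V^a=(u^a,E^a)$. We split $\sum_j|L_j|$ into three contributions.

- The contribution of $V^b$ is at most $C\delta$, by (5.1).
- Hypotheses 2 and 3 give $\|u^a\|_{B^{-1}_{\infty,\infty}}\le C_0\delta$. So $\|\nabla e^{t'\Delta}u^a\|_{B^0_{\infty,1}}\le C_0\delta/t_0$ for $t'\ge t_0$. By (4.6), the contribution of $u^a$ from these times is at most $C\delta$.
- By (5.5) and (5.6), the contribution of $E^a$, and of $u^a$ from times $t'\le t_0$, is at most
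$$
C_0\|\hat E^a\|_{L^1}+C_0\int_0^1\!\!\int|\xi|e^{-t'|\xi|^2}|\hat u^a|\,d\xi\,dt'\le C_0\|V^a\|_{\mathcal X}.
$$

Finally, $\sum_j|R_j|\le C\varepsilon$. Once $C\varepsilon\le1$, we conclude that $\sum_{j\ge1}|\Theta_j(t,y)|\le C_0$.

**Step 4: multiplying over scales.** Put $\Gamma_0=S_0G(t,x(t))$. In operator norm, $|\Gamma_0|\le2$ and $|\Theta_j|\le C\varepsilon\le\frac12$. By the definition of $\Theta_j$,
$$
\Gamma_{j-1}=(I-\Theta_j)\Gamma_j,\qquad\text{so}\qquad |\Gamma_j|\le e^{2|\Theta_j|}|\Gamma_{j-1}| .
$$
Since $G$ is bounded and continuous, $\Gamma_j\to G(t,x(t))$. Hence $|G(t,x(t))|\le2\exp\big(2\sum_j|\Theta_j|\big)\le C_0$. ∎

**Choose $\Lambda$ at least twice the constant in Lemma 7, and at least twice the bound for $\|G_0\|_\infty$.** This choice depends only on $n,p,K$. It improves the first bound in (B).

## 6. Low frequencies and large energy

Let $U=(u,H)$. By (2.1) and $H=EG$, we have $\|U\|_2\le C$. Taking the $\ell^2$ norm of (4.8) over $j>J$ gives
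$$
A\le C\big(\delta+N\varepsilon A+2^{-2\gamma J}A\big)+C\sum_{j\le J}\alpha_j .
$$
Fix $J$ so that $C2^{-2\gamma J}\le\frac14$. For $CN\varepsilon\le\frac14$ we obtain, with a new constant,
$$
A(T)\le C\delta+C\sup_{t\le T}\|S_{J+1}U(t)\|_p . \tag{6.1}
$$
It remains to control the last term for all time.

Using $E=H+HE$, $\operatorname{div}E^\top=0$ and (2.3), we write the system as
$$
\begin{aligned}
u_t-\Delta u-\operatorname{div}H&=\operatorname{div}(HE)+\mathbb P\operatorname{div}(EE^\top-u\otimes u),\\
H_t-\nabla u&=-\nabla(Hu).
\end{aligned} \tag{6.2}
$$
The right side is a homogeneous first-order multiplier applied to $Q(U)=(HE,\,EE^\top,\,u\otimes u,\,Hu)$. We regard $Q$ as a polynomial in $U$, through $E=\operatorname{adj}(I-H)-I$. It has no constant or linear terms, and its terms of degree above two involve only the bounded variable $H$.

### The nonlinearity

Set $\mathcal D=|D|\langle D\rangle^{-1}$, $U^l=S_0U$, $U^h=U-U^l$, and
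$$
g=\|\nabla u\|_2^2+\|\mathcal DH\|_2^2 .
$$
Then $\|\nabla U^l\|_2+\|U^h\|_2\le Cg^{1/2}$ and $\|U^l\|_p+\|U^l\|_\infty\le CA$. The Littlewood–Paley and Cauchy–Schwarz inequalities give
$$
\|U^h\|_4^2\le C\sum_{j\ge1}\big(\|\Delta_ju\|_2\|\Delta_ju\|_\infty+\|\Delta_jH\|_2\|\Delta_jH\|_\infty\big)\le CAg^{1/2}.
$$
Since $n\ge2$ and $\|\nabla U^l\|_2\le C$, the Gagliardo–Nirenberg inequality gives
$$
\|U^l\|_{2p/(p-2)}\le C\|U^l\|_2^{1-n/p}\|\nabla U^l\|_2^{n/p}\le Cg^{1/p}.
$$

Split $Q(U)=Q_1+Q_2$ with $Q_1=Q(U^l)$. Then $|Q_1|\le C|U^l|^2$, $|\nabla Q_1|\le C|U^l||\nabla U^l|$, and $|Q_2|\le C(|U^l|+|U^h|)|U^h|$. Therefore
$$
\|Q_1\|_2\le CAg^{1/p},\qquad \|\nabla Q_1\|_2+\|Q_2\|_2\le CAg^{1/2}. \tag{6.3}
$$
At time $t$ these bounds hold with $A=A(t)$.

### Dissipation

Let $\Psi=\int u\cdot\langle D\rangle^{-2}\operatorname{div}H\,dx$, so that $|\Psi|\le C$. Since $H$ is a gradient, $\|\langle D\rangle^{-1}\operatorname{div}H\|_2=\|\mathcal DH\|_2$. From (6.2),
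$$
\Psi'\ge\|\mathcal DH\|_2^2-C\big(\|\mathcal DH\|_2+\|\nabla u\|_2\big)\big(\|\nabla u\|_2+\|\mathcal DQ\|_2\big).
$$
By (6.3), $\|\mathcal DQ\|_2\le C\varepsilon g^{1/2}$. So $\Psi'\ge\frac12\|\mathcal DH\|_2^2-C\|\nabla u\|_2^2$ for small $\varepsilon$. With (2.1), this gives
$$
\int_0^Tg\,dt\le C. \tag{6.4}
$$

### Duhamel's formula

Let $\mathcal L(u,H)=(\Delta u+\operatorname{div}H,\nabla u)$, acting on pairs in which $H$ is a gradient. Write $\hat H=ih\otimes\xi/|\xi|$. The linear system becomes
$$
\hat u_t=-|\xi|^2\hat u-|\xi|h,\qquad h_t=|\xi|\hat u .
$$
For small $\theta>0$ depending on $J$, differentiate $|\hat u|^2+|h|^2+\theta|\xi|\operatorname{Re}(\hat u\cdot\bar h)$. This shows that the symbol of $e^{t\mathcal L}$ is bounded by $Ce^{-c|\xi|^2t}$ for $|\xi|\le2^{J+2}$.

*The linear part.* The Hausdorff–Young and Hölder inequalities give
$$
\|S_{J+1}e^{t\mathcal L}U_0\|_p\le Ct^{-n(p-2)/(4p)} .
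$$
By Bernstein's inequality, the differential operator $\mathcal L$ is bounded on $L^p$ functions with spectrum in $|\xi|\le2^{J+2}$. So the same norm is also at most $e^{Ct}\|S_{J+1}U_0\|_p\le Ce^{Ct}\delta$. Taking the smaller of the two bounds,
$$
\sup_{t\ge0}\|S_{J+1}e^{t\mathcal L}U_0\|_p\le\omega(\delta),\qquad\text{where }\omega(\delta)\to0\text{ as }\delta\to0. \tag{6.5}
$$

*The nonlinear part.* Let $\mathcal V[Q]$ be $S_{J+1}$ applied to the Duhamel integral of (6.2). It is linear in $Q$. For homogeneous dyadic blocks,
$$
\|\dot\Delta_k\mathcal V[Q](t)\|_2\le C\int_0^t2^ke^{-c4^k(t-t')}\|\dot\Delta_kQ(t')\|_2\,dt' .
$$
For $r\in\{2,p\}$, apply Hölder's inequality in time and sum the $r$-th powers over $k$. This gives
$$
\|\mathcal V[Q](t)\|_{\dot B^{1-2/r}_{2,r}}\le C\|Q\|_{L^r(0,t;L^2)} .
$$
On functions with spectrum in $|\xi|\le2^{J+2}$, both Besov norms control the $L^p$ norm. For $r=2$ this is Bernstein's inequality. For $r=p$, use $1-\frac2p\le\frac n2-\frac np$ and the embedding $\dot B^{n/2-n/p}_{2,p}\subset L^p$, which follows from Sobolev's embedding by real interpolation [20].

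Use $r=p$ for $Q_1$ and $r=2$ for $Q_2$. By (6.1), (6.3) and (6.5),
$$
A(T)\le C(\delta+\omega(\delta))+C\Big(\int_0^TA(t)^pg\,dt\Big)^{1/p}+C\Big(\int_0^TA(t)^2g\,dt\Big)^{1/2}.
$$
By Hölder's inequality and (6.4), the last term is at most a constant times the preceding one. The inequality also holds with $T$ replaced by any smaller time. Gronwall's lemma for $A^p$, with (6.4), gives
$$
A(T)\le C(\delta+\omega(\delta)).
$$
**Choose $\delta$ so that the right side is at most $\varepsilon/2$.** This improves the third bound in (B).

## 7. Proofs of Theorem 1 and Corollary 2

**Global existence.** The three quantities in (B) are continuous in $T$. Indeed, $(u,H)$ is continuous in $H^r$ for $r<2$, and $\nabla u\in L^1_{\rm loc}L^\infty$. Also $\alpha_j=O(2^{-j/2})$ locally uniformly in $T<T^*$, by the regularity stated in Section 2.

At $T=0$ the bounds (B) hold strictly for small $\delta$, since $A(0)\le C_0\delta$ by Lemma 4(b). Sections 5 and 6 improve all three bounds, so (B) holds for every $T<T^*$. By (2.2), $T^*=\infty$. The uniform bounds in Theorem 1 follow from (B).

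**Decay.** The estimates (5.2), (5.3) and (6.4) now hold on $[0,\infty)$.

For fixed $j$, the function $\|\nabla\Delta_jU\|_2^2$ is integrable in time by (6.4). Its derivative is bounded, by (6.2) and $\|U\|_2+\|Q\|_1\le C$. So it tends to zero. The Gagliardo–Nirenberg and Bernstein inequalities then give $\|\Delta_jU(t)\|_\infty\to0$.

Dominated convergence in (5.2) and (5.3) yields, as $t\to\infty$,
$$
\|H(t)\|_\infty\to0,\qquad \beta(t):=\sum_j\sup_{t'\ge t}\|\Delta_j\tau(t')\|_\infty\to0,\qquad \int_{t-1}^tY\to0,
$$
where $Y=\|u\|_{W^{1,\infty}}$. In particular $\|F(t)-I\|_\infty\to0$.

Pick $t_1\in[t-1,t]$ with $Y(t_1)\le\int_{t-1}^tY$. Apply Duhamel's formula from $t_1$. Use the Oseen kernel bound $\|e^{t\Delta}\mathbb P\operatorname{div}f\|_\infty\le Ct^{-1/2}\|f\|_\infty$, and the dyadic heat estimate for $\Delta_j\tau$ with $j\ge1$. For $t'\in[t_1,t]$ we get
$$
Y(t')\le C\big(Y(t_1)+\beta(t_1)\big)+C\int_{t_1}^{t'}(t'-t'')^{-1/2}\|u(t'')\|_\infty Y(t'')\,dt'' .
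$$
As long as $\|u\|_\infty\le1$, the singular Gronwall lemma gives $Y(t')\le C(Y(t_1)+\beta(t_1))$. For large $t$, this keeps the continuous function $\|u\|_\infty$ below $1$ on all of $[t_1,t]$. Hence $Y(t)\to0$. ∎

**Proof of Corollary 2.** The inequality $\|f\|_4^2\le\|f\|_2\|f\|_\infty$, applied to each dyadic block, gives
$$
\|V\|_{\mathcal B_{4,2}}^2\le C\|V\|_{\mathcal B_{2,1}}\|V\|_{\mathcal B_{\infty,\infty}}. \tag{7.1}
$$
Also $\mathcal B_{2,1}\subset L^2\cap\mathcal X$. For (a), apply Theorem 1 with $p=4$ and $V^b=0$.

For (b), we may assume $p\ge4$. Then $\|E_0\|_\infty\le C\delta$ and $\|E_0\|_p\le K^{2/p}(C\delta)^{1-2/p}$. So $E_0$ is small in the inhomogeneous space $B^{n/p}_{p,1}$. Apply (7.1) to $(u_0,0)$, and use Theorem 1 with $V^a=(u_0,0)$ and $V^b=(0,E_0)$. ∎

## 8. Proof of Proposition 3

Let $\vartheta$ be a smooth radial cutoff, supported in the unit ball and equal to $1$ for $|x|\le\frac12$. Put
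$$
w=(\partial_2,-\partial_1,0)(\kappa x_1x_2\vartheta),\qquad \Sigma=\operatorname{diag}(\kappa,-\kappa,0),
$$
omitting the third entries if $n=2$. Then $\operatorname{div}w=0$, and $w=\Sigma x$ for $|x|\le\frac12$. Let $\nu$ be a large integer.

**(a)** Let $\Phi$ be the time-$1/\nu$ flow of $w$. It equals $e^{\Sigma/\nu}x$ for $|x|\le\frac14$. Define
$$
\Phi_k(x)=4^{-k}\Phi(4^kx),\qquad \phi_0=\Phi_1\circ\dots\circ\Phi_\nu,\qquad F_0=(\nabla\phi_0)^{-1},\qquad u_0=0 .
$$
These data are admissible, and $F_0=e^{-\Sigma}$ near the origin.

The map $\Phi_k$ preserves the ball $|x|\le4^{-k}$ and is the identity outside it. On that ball, $\Phi_1\circ\dots\circ\Phi_{k-1}=e^{(k-1)\Sigma/\nu}$. Telescoping gives
$$
E_0=\sum_{k=1}^\nu f_k(4^kx),\qquad f_k=\big((\nabla\Phi)^{-1}-I\big)e^{-(k-1)\Sigma/\nu}.
$$
Each $f_k$ is supported in the unit ball, and each of its derivatives is $O(1/\nu)$. Hence
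$$
2^{jn/2}\|\Delta_jE_0\|_2\le C_\kappa\,\nu^{-1}\sum_{k=1}^\nu2^{-|j-2k|}. \tag{8.1}
$$
The right side is bounded in $\ell^1_j$ and is $O(\nu^{-1/2})$ in $\ell^2_j$. So Corollary 2(a) applies for large $\nu$.

**(b)** Take
$$
F_0=I,\qquad u_0=-\Delta\psi,\qquad \psi=\nu^{-1}\sum_{k=1}^\nu4^{-k}w(4^kx).
$$
The quantity $2^{j(n/2-1)}\|\Delta_ju_0\|_2$ obeys the bound (8.1), so Corollary 2(a) applies again.

The data are equivariant under all coordinate reflections. By uniqueness, so is the solution. Thus $u(t,0)=0$, the matrix $\nabla u(t,0)$ is diagonal, and
$$
F_{11}(t,0)=\exp\int_0^t\partial_1u_1(t',0)\,dt' .
$$
Let $t_0$ be as in Lemma 7. It does not depend on $\nu$. We have
$$
\int_0^{t_0}\nabla e^{t\Delta}u_0\,dt=\nabla\psi-\nabla e^{t_0\Delta}\psi,\qquad \nabla\psi(0)=\Sigma,\qquad \|\nabla e^{t_0\Delta}\psi\|_\infty\le C_\kappa t_0^{-1/2}\nu^{-1}.
$$
By (5.4), $F_{11}(t_0,0)\ge e^{\kappa-2}$ for large $\nu$. ∎

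To obtain large energy and large strain together, replace $u_0=0$ in (a) by $\nu^{-n/2}v(x/\nu)$, where $v\in C_c^\infty$ is any divergence-free field. Corollary 2(a) still applies for large $\nu$, and $\|u_0\|_2=\|v\|_2$ is arbitrary.
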